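\documentclass[aps,amssymb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\xb}{\bar x}
\newcommand{\cD}{{\cal D}}
\newcommand{\cM}{{\cal M}}
\begin{document}

\title{Stability bound on the charged pion energy in an effective model\\ with magnetic field dependent couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lowest charged pion mode is studied in the two-flavor magnetized NJL model with the full $\pi$--$\rho$--$a_1$ mixing. The scalar, vector and axial couplings are arbitrary functions of the magnetic field, with $0\le G_A\le G_V$. In the random phase approximation with Pauli-Villars regularization, we prove that either the vacuum is unstable against charged $\rho$ condensation, or the charged pion energy obeys $E_+^2>c\,eB$. The constant $c$ is explicit and depends only on the ratio of the quark mass $M$ to the cutoff $\Lambda$. With three regulators one can take $c=0.23$ for $M\le\Lambda$, $c=0.58$ for $M\le\Lambda/4$, and the optimal value $c=2/3$ for $M\le\Lambda/7$. Stability is essential: without it, every lower positive energy can be fitted in the chiral limit. Since $M>\Lambda$ prevents chiral restoration at the LQCD temperature, no choice of the three coupling functions gives a stable vacuum, chiral restoration at that temperature and the LQCD charged pion mass at strong field together. We also bound from below the strength of the local $\pi\rho\gamma$ operator needed to escape this conclusion.
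\end{abstract}

\maketitle

\section{Introduction}

A strong magnetic field changes both the restoration of chiral symmetry and the spectrum of light mesons, and an effective model of QCD should describe the two together. LQCD finds that the pseudo-critical temperature $T_{pc}$ falls with the field~\cite{bali,ding22}. At zero temperature, the charged pion mass first follows the point-particle law $\sqrt{m_\pi^2+eB}$, but it stops growing near $eB\simeq0.6$ GeV$^2$. This was seen at one lattice spacing up to $eB\simeq3.35$ GeV$^2$~\cite{ding20}, and in the continuum limit with physical quark masses up to $1.22$ GeV$^2$~\cite{ding26}.

In the Nambu--Jona-Lasinio (NJL) model~\cite{klevansky}, a falling $T_{pc}$ can be obtained from a field dependent coupling $G(eB)$~\cite{geb}. Mao~\cite{mao} fitted $G(eB)$ to the LQCD pion masses up to $eB\simeq1$ GeV$^2$, and concluded from the numerical results that it cannot account for both these masses and $T_{pc}$. That model has no spin-one interaction, and meson mixing is the natural way around the conclusion. The charged pion mixes with the $\rho$~\cite{carlomagno} and with the $a_1$, which lowers its energy below the point-particle value~\cite{coppola24}. Wang~\cite{wang1,wang2} obtained a turnover from $\pi$--$\rho$ mixing after adding a local $\pi\rho\gamma$ operator to the model. Kojo~\cite{kojo} instead attributes the LQCD behavior to two-meson states.

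In a quark-antiquark picture of the $\pi^+$, one constituent occupies an excited Landau level~\cite{taya}, and the continuum starts at~\cite{carlomagno}
\begin{equation}
E_{th}=M+\sqrt{M^2+2eB/3}.
\label{th}
\end{equation}
This limits a bound state only from above. It does not tell how far level repulsion can push the pion down when all couplings are free functions of the field.

In this paper we answer that question analytically. The vector attraction responsible for the level repulsion also acts on the spin aligned $\rho^+$, where too much of it causes the condensation proposed by Chernodub~\cite{chernodub}. Lattice studies find no such condensation~\cite{norho}. We show that its absence in the model forces $E_+^2>c\,eB$ at every field strength. The negative conclusion of Ref.~\cite{mao} is thereby extended from fits of one coupling to an inequality for three arbitrary coupling functions, with mixing included. We are not aware of an earlier lower bound for the mixed system.

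Section~\ref{sec:f} derives the charged meson kernels. Section~\ref{sec:r} states and proves the bound and compares it with LQCD. Section~\ref{sec:s} is a summary.

\section{Framework}
\label{sec:f}

We consider
\begin{equation}
{\cal L}=\bar\psi(i\gamma_\nu D^\nu-m_0)\psi+G\left[(\bar\psi\psi)^2+(\bar\psi i\gamma_5\vec\tau\psi)^2\right]
-G_V(\bar\psi\gamma_\nu\vec\tau\psi)^2-G_A(\bar\psi\gamma_\nu\gamma_5\vec\tau\psi)^2 ,
\end{equation}
with three colors, charges $Q_u=2e/3$ and $Q_d=-e/3$, $m_0\ge0$, and a field $eB>0$ along the $z$ axis. The couplings may depend on $eB$ in any way, subject to
\begin{equation}
G>0,\qquad 0\le G_A\le G_V .
\label{range}
\end{equation}
Chiral symmetry corresponds to $G_A=G_V$. Reference~\cite{wang2} uses $G_A=0$, and Ref.~\cite{mao} uses $G_V=G_A=0$. Quarks are treated in the mean field approximation and mesons in the random phase approximation (RPA).

Quark loops are evaluated with Pauli-Villars masses $M_j^2=M^2+j\Lambda^2$ and summed with weights $c_j=(-1)^j\binom Nj$, $j=0,\dots,N$, where $N\ge2$. As usual when both gauge and chiral symmetry are to be kept~\cite{klevansky,bernard}, the explicit factors of $M$ that signal chiral symmetry breaking are not shifted. These are the factor $M$ in the $\pi\rho$ and $\pi a_1$ loops, and the factor $M^2$ in the difference between the axial and vector loops. We write
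\begin{equation}
R(s)=\sum_jc_je^{-sM_j^2}=f(s)e^{-sM^2},\qquad f(s)=(1-e^{-s\Lambda^2})^N .
\end{equation}
The quark mass $M>0$ solves the gap equation
\begin{equation}
1-2GJ_1(M,T)=\frac{m_0}{M},\qquad
J_1=\frac{3}{4\pi^2}\int_0^\infty\frac{ds}{s}R(s)\,\vartheta(sT^2)\sum_{q=u,d}b_q\coth(b_qs),
\label{gap}
\end{equation}
with $b_q=|Q_qB|$ and $\vartheta(v)=\sum_{n\in\mathbb Z}(-1)^ne^{-n^2/4v}$. Until Sec.~\ref{sec:lqcd} we take $T=0$, so that $\vartheta=1$.

The regulator will enter the bound only through
\begin{equation}
L=\int_0^\infty\frac{ds}{s}R,\qquad S=M^2\int_0^\infty ds\,R=\int_0^\infty ds\,f'e^{-sM^2},\qquad \sigma=\frac SL .
\end{equation}
For $N=3$ and $y=\Lambda^2/M^2$,
\begin{equation}
L=\ln\frac{(1+y)^3(1+3y)}{(1+2y)^3},\qquad S=\frac{6y^3}{(1+y)(1+2y)(1+3y)} .
\label{LS}
\end{equation}
The ratio $\sigma$ is the mean of $v$ in the measure $(1-e^{-yv})^Ne^{-v}dv/v$. The derivative of the logarithm of this density with respect to $\ln y$ is $Nyv/(e^{yv}-1)$, which decreases with $v$. Hence $\sigma$ increases with $M/\Lambda$. Its limit at large $M/\Lambda$ is $N$.

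\subsubsection{the charged quark loop}

Charged meson kernels in the Ritus basis are known~\cite{coppola18,carlomagno,coppola24}. We derive them in a form suited to estimates. The meson has frequency $\omega$ and $k_3=0$. We choose units in which
\begin{equation}
2eB/3=1,\qquad\text{and put}\qquad \lambda=\omega^2 .
\end{equation}

Let $\Sigma_3$ be the spin matrix, and define $\Gamma_1=\alpha_3$, $\Gamma_2=-i\gamma^0\gamma_5$, $\Gamma_3=\gamma^0\Sigma_3$ and $\Sigma_{1,2}=\Gamma_3\alpha_{1,2}$. The $\Gamma_i$ and the $\Sigma_i$ are two commuting sets of Pauli matrices. The quark Hamiltonian is
\begin{equation}
H_q=\Gamma_1p_3+\Gamma_3\cM_q,\qquad \cM_q=\cD_q+M\Sigma_3,\qquad \cD_q=\Sigma_1\Pi_{q1}+\Sigma_2\Pi_{q2},
\end{equation}
where $\Pi_q$ is the transverse kinetic momentum and $\cD_q^2=\Pi_q^2-Q_qB\Sigma_3$.

Let $P_\pm=(1\pm\Sigma_3)/2$ and $\Sigma_+=(\Sigma_1+i\Sigma_2)/2$, and let $\chi_l$ be a normalized Landau wave function of charge $e$ in level $l$. The loop conserves the guiding center label, the difference $l-s_z$, and the parity under $z\to-z$. Therefore the $l=0$ pion, with amplitude $\varphi$, mixes with exactly three fields. They are the $z$ component $\rho$ of the vector field, the time component $a_0$ of the axial field, and its component $a$ with $l=s_z=1$. The vertex is $\Gamma_1X+\Gamma_2Y$, where, up to phases,
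\begin{equation}
X=\chi_0(\rho+a_0\Sigma_3),\qquad Y=\varphi\chi_0+a\chi_1\Sigma_+ .
\end{equation}

Give the two quarks the proper times $s_u=sx$ and $s_d=s\xb$, with $\xb=1-x$, and define
\begin{gather}
z_u=e^{-2sx},\quad z_d=e^{-s\xb},\quad h=1-\tfrac13z_u-\tfrac23z_d,\quad \xi=\frac{1-z_u}{3h},\quad \eta=\frac{2z_uz_d}{3h},\nonumber\\
w=z_u+z_d,\quad \delta=z_d-z_u,\quad r_u=(1-\xi)z_u,\quad r_d=\xi z_d,\quad r=r_u+r_d,\quad A_\pm=\xb r_d\pm xr_u .
\end{gather}
Transverse traces and proper time integrals are denoted by
\begin{equation}
(U,W)=6\pi h\,{\rm Tr}\left[e^{-s_u\cD_u^2}Ue^{-s_d\cD_d^2}W^\dagger\right],\qquad
\av{O}=\int_0^\infty\!ds\int_0^1\!dx\sum_jc_j\,e^{-sM_j^2+\lambda sx\xb}\,\frac Oh .
\end{equation}

The kernel of $e^{-s_q(\Pi_q^2-b_q)}$ at transverse distance $\ell$ is a Schwinger phase times
\begin{equation}
\frac{b_q}{2\pi(1-z_q)}\exp\left[-\frac{b_q\ell^2}{4}\,\frac{1+z_q}{1-z_q}\right].
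\end{equation}
Since $1-r=(1-z_u)(1-z_d)/h$, the product of the $u$ kernel and the conjugate $d$ kernel is $1/(6\pi h)$ times the same expression for charge $e$, with $z_q$ replaced by $r$. That kernel has eigenvalue $r^l$ on $\chi_l$. Including the spin factors gives
\begin{equation}
(\chi_0P_+,\chi_0P_+)=z_d,\qquad(\chi_0P_-,\chi_0P_-)=z_u,\qquad(\chi_l\Sigma_+,\chi_l\Sigma_+)=r^l .
\label{tr1}
\end{equation}
We also have $\cD_u\chi_0-\chi_0\cD_d=\sqrt3\chi_1\Sigma_+$. For $U=\cD_u\chi_0P_-$ and $W=\chi_0P_+\cD_d$, this says that $U-W=\sqrt3\chi_1\Sigma_+$ and $\cD_u\chi_0P_+=\chi_0P_-\cD_d$. Differentiating the traces in Eq.~(\ref{tr1}) then gives
\begin{equation}
(U,U)=-h\partial_{s_u}\frac{z_u}{h}=3r_u+\eta,\quad
(W,W)=-h\partial_{s_d}\frac{z_d}{h}=3r_d+\eta,\quad
(U,W)=-h\partial_{s_u}\frac{z_d}{h}=\eta .
\label{tr2}
\end{equation}

\subsubsection{the mixed charged pion}

We write the inverse RPA propagator as a quadratic form $F/(8\pi^2)$, normalized so that the pion contact term is $\varphi^2/(4G)$. Its loop part is the trace of two vertices with the propagators $(ip_4+H_u)^{-1}$ and $(ip_4'+H_d)^{-1}$, where $(p_4'-p_4)^2=-\lambda$. Taking the $\Gamma$ trace, integrating over $p=(p_3,p_4)$, and absorbing a factor $\pm i$ in $X$, we find for real amplitudes
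\begin{equation}
F_{\rm loop}=-2\Big\langle\left(\tfrac1s+\lambda x\xb\right)(Y,Y)+(\cM_uY\cM_d,Y)+\lambda x\xb(X,X)+(\cM_uX\cM_d,X)
+2\omega\,(x\cM_uX+\xb X\cM_d,Y)\Big\rangle .
\end{equation}
By Eqs.~(\ref{tr1}) and (\ref{tr2}),
\begin{align}
(Y,Y)&=w\varphi^2+ra^2,\qquad (X,X)=w(\rho^2+a_0^2)+2\delta\rho a_0,\nonumber\\
(\cM_uY\cM_d,Y)&=(M^2w+2\eta)\varphi^2-M^2ra^2-2\sqrt3Mr\varphi a,\nonumber\\
(\cM_uX\cM_d,X)&=M^2(X,X)+2\eta(\rho^2-a_0^2),\nonumber\\
(x\cM_uX+\xb X\cM_d,Y)&=M\varphi(\delta\rho+wa_0)-\sqrt3a(A_-\rho+A_+a_0).
\end{align}
The regularization replaces $M^2$ by $M_j^2$ in the $\varphi^2$, $\rho^2$ and $\rho a_0$ terms, and by $2M^2-M_j^2$ in the $a^2$ and $a_0^2$ terms.

For the $\varphi^2$ term it is simplest to use, before the momentum integration,
\begin{equation}
-2(p\cdot p'+\mu\mu')=-\lambda+(\mu-\mu')^2-(p^2+\mu^2)-(p'^2+\mu'^2),
\end{equation}
where $\mu$ and $\mu'$ are eigenvalues of $\cM_u$ and $\cM_d$. The first two terms give $\av{3r-\lambda w}$. The last two give $-J_1/2$ in the inverse propagator, which combines with $1/(4G)$ into $m_0/(4GM)$.

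In the other terms, $M_j^2$ acts as $\partial_s$ after an integration by parts. There is no boundary term, because $f=O(s^2)$. This gives
\begin{gather}
\av{M_j^2w}=\av{\lambda x\xb w-2\eta-3A_+},\qquad \av{M_j^2\delta}=\av{\lambda x\xb\delta-3A_-},\label{ibp}\\
\av{\left(\tfrac1s+\lambda x\xb+M_j^2\right)r}=\lambda\av{2x\xb r+(\xb-x)A_-}=\lambda\av{A_+}.
\end{gather}
For the last line we used $\partial_x\xi=2sr/(3h)$ and $\partial_s\xi=-2A_-/(3h)$, and integrated $\partial_x\partial_s\xi$ by parts in $x$. Collecting all terms,
\begin{align}
F={}&\epsilon\varphi^2+(2\kappa_V+V)\rho^2+\kappa_A(a^2-2a_0^2)\nonumber\\
&+\av r(\sqrt3\varphi+2Ma)^2-\av w(\omega\varphi+2Ma_0)^2-2\av{A_+}(\omega a-\sqrt3a_0)^2\nonumber\\
&+4\rho\left[\sqrt3\av{A_-}(\omega a+\sqrt3a_0)-2\lambda\av{x\xb\delta}a_0-M\omega\av\delta\varphi\right].
\label{F}
\end{align}
Here $\epsilon=2\pi^2m_0/(GM)\ge0$, $\kappa_{V,A}=\pi^2/G_{V,A}$ and $V=\av{6A_+-4\lambda x\xb w}$. If a coupling vanishes, the corresponding fields are omitted. As a check, the second line is invariant under the axial transformation $(\varphi,a,a_0)\to(\varphi,a,a_0)+\theta(-2M,\sqrt3,\omega)$.

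Every integrand in Eq.~(\ref{F}) vanishes at $z_u=z_d=0$, so one quark is always in an excited level and the continuum starts at $E_{th}$. We define $E_+$ as the smallest $\omega\ge0$ with $\det F=0$, and put $E_+=E_{th}$ if there is no zero below threshold. This is the full energy of the lowest mode, which LQCD calls the charged pion mass.

\subsubsection{the spin aligned $\rho^+$}

The vector mode with $l=0$ and $s_z=1$ has the vertex $\Gamma_3\chi_0\Sigma_+$ and mixes with no other field. The same calculation gives its static kernel as $\kappa_V-\kappa_c$, where
\begin{equation}
\kappa_c=2\av{\tfrac1s+M_j^2}_{\lambda=0}=2\int_0^\infty\frac{ds}{s}R(s)K'(s),\qquad K(s)=s\int_0^1\frac{dx}{h}.
\label{kc}
\end{equation}
If $\kappa_V<\kappa_c$, an infinitesimal charged $\rho$ condensate lowers the energy. We call the vacuum \emph{stable} if $\kappa_V\ge\kappa_c$. This includes $G_V=0$, and it is the only stability property that we use.

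\section{results and discussions}
\label{sec:r}

\noindent{\bf Theorem.} \emph{Let $eB>0$, let the couplings satisfy Eq.~(\ref{range}), and let the vacuum be stable. Let $\lambda_*$ be the largest $\lambda\in(0,1]$ with}
\begin{equation}
(3-\lambda^2)(3-2\lambda)\ge2\lambda\sigma(2+3\sigma).
\label{cond}
\end{equation}
\emph{Then}
\begin{equation}
E_+^2>c\,eB,\qquad c=\tfrac23\lambda_* .
\label{main}
\end{equation}
\emph{In particular $c=2/3$ if $\sigma\le1/3$. For $G_A=0$, the factor $2+3\sigma$ may be replaced by $2$.}

\medskip
No weak field expansion or truncation of the Landau levels is involved. We first estimate the loop functions, then prove the theorem, and finally turn to the LQCD data.

\subsection{Estimates of the loop functions}

Define
\begin{equation}
P=\av{3r-\lambda w},\qquad C=\av{(M^2-M_j^2)\delta}.
\end{equation}
We show that, for $0\le\lambda\le1$,
\begin{gather}
\kappa_c\ge\tfrac32L,\qquad P\ge\tfrac32(3-2\lambda)L,\qquad V>-\lambda^2L,\label{est1}\\
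M^2\av\delta^2\le\tfrac32SL,\qquad 0<C\le\tfrac34S .\label{est2}
\end{gather}
Each estimate comes from an inequality at fixed $s$.

Put $t=e^{-s}$. As $x$ runs from $0$ to $1$, $\xi$ increases from $0$ to $1$, and $h$ goes from $h_0=2(1-t)/3$ to $h_1=(1-t^2)/3\le h_0$. The definitions give
\begin{equation}
\delta=\tfrac32(3\xi-1)h,\qquad r=1-\tfrac92\xi(1-\xi)h,\qquad
\frac{dx}{h}=\frac{3}{2s}\frac{d\xi}{r},\qquad d\ln h=-\frac{\delta\,d\xi}{r}.
\label{ids}
\end{equation}
Concavity of $1-z_u$ and $1-z_d$ in $x$ gives $\xi h\ge xh_1$ and $(1-\xi)h\ge\xb h_0$. Hence
\begin{equation}
h\ge\left(\frac{\xi}{h_1}+\frac{1-\xi}{h_0}\right)^{-1}\ge h_1 .
\label{hlow}
\end{equation}
We use the probability measure $d\nu=(3\xi-1)^2d\xi$, the identity $2\xi-1=\frac23(3\xi-1)-\frac13$, and the elementary bounds
\begin{equation}
\frac1v+\frac12\le\frac1{1-e^{-v}}\le\frac1v+1\qquad(v>0).
\label{elem}
\end{equation}

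\emph{(i) The stability threshold.} Add the total derivative $\partial_x[(\xi-x)/h]$, whose integral vanishes, to the integrand of $K'$. The sum is $(2\xi-1)\partial_x(1/h)$. Therefore
\begin{equation}
K'=\int\frac{d\nu}{r}-\frac13\left(\frac1{h_1}-\frac1{h_0}\right)=\int\frac{d\nu}{r}-\frac1{2(1+t)} .
\end{equation}
The measure $\xi(1-\xi)d\nu$ has mass $7/60$ and mean $5/7$. Equations~(\ref{ids}) and (\ref{hlow}) and Jensen's inequality give
\begin{equation}
1-\int r\,d\nu\ge\frac{21}{40}\left(\frac{5}{7h_1}+\frac{2}{7h_0}\right)^{-1}=\frac{49(1-t^2)}{40(6+t)}\ge\frac{1-t}{5}.
\end{equation}
A second use of Jensen's inequality gives $\int d\nu/r\ge5/(4+t)$. Thus
\begin{equation}
K'\ge\frac34+\frac{3t(1-t)}{4(4+t)(1+t)}\ge\frac34 ,
\end{equation}
and $\kappa_c\ge3L/2$ by Eq.~(\ref{kc}).

\emph{(ii) The pseudoscalar term.} Since $3r-w=z_u+\frac32(3\xi-1)^2h>0$, dropping the factor $e^{\lambda sx\xb}$ can only lower $P$. With $2r-w=(2\xi-1)\delta$,
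\begin{equation}
\int_0^1dx\,\frac{3r-\lambda w}{h}=\frac3{2s}\left[3-2\lambda+\lambda\left(\int\frac hr\,d\nu-\frac13\ln\frac2{1+t}\right)\right].
\end{equation}
The inner bracket is nonnegative, because $h/r\ge(1-t^2)/3$ and $\ln\frac2{1+t}\le\frac{1-t}{1+t}\le1-t^2$. This proves the bound on $P$.

\emph{(iii) The longitudinal $\rho$ term.} Write
\begin{equation}
6A_+-4\lambda x\xb w=xz_u\left[6(1-\xi)-4\lambda\xb\right]-\xb z_d\left[4\lambda x-6\xi\right].
\end{equation}
For $x\le1/3$ we have $\delta\le0$, so $\xi\le1/3$. For $x\ge1/3$ we have $\xi\le x$, because $(1-e^{-v})/v$ decreases. In both cases the first bracket is nonnegative. For the second, maximize over $\xi$ and use Eq.~(\ref{elem}):
\begin{equation}
\frac{4\lambda x-6\xi}{h}=\frac{3\xi(4\lambda x-6\xi)}{1-z_u}\le\frac{2\lambda^2x^2}{1-z_u}\le\lambda^2\left(2x^2+\frac xs\right).
\end{equation}
Also $e^{\lambda sx\xb}z_d\le e^{-s\xb^2}$. The $x$ integral in $V$ is therefore at least
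\begin{equation}
-\frac{\lambda^2}{s}\int_0^1dx\,e^{-s\xb^2}(2s\xb x^2+x\xb)
=-\frac{\lambda^2}{s}\left[1-\int_0^1dx\,e^{-s\xb^2}x(2-\xb)\right].
\end{equation}
This gives $V>-\lambda^2L$ for $\lambda>0$. At $\lambda=0$, $V=6\av{A_+}>0$.

\emph{(iv) The mixing terms.} We have $\av\delta=\int ds\,RD$ and $C=\int ds\,f'e^{-sM^2}D$, where
\begin{equation}
D(s)=\int_0^1dx\,e^{\lambda sx\xb}\,\frac\delta h .
\end{equation}
We claim that
\begin{equation}
0<D(s)\le\min\left\{\frac34,\ \sqrt{\frac3{2s}}\right\}.
\label{D}
\end{equation}
The bound on $C$ follows at once, and the Cauchy-Schwarz inequality gives $M^2\av\delta^2\le S\int ds\,RD^2\le\frac32SL$.

The integrand of $D$ is negative only for $x<1/3$, and
\begin{equation}
\frac h{|\delta|}=\frac23+\frac{1-z_u}{|\delta|}\quad(x<\tfrac13),\qquad
\frac h\delta=\frac13+\frac{1-z_d}{\delta}\quad(x>\tfrac13).
\label{hd}
\end{equation}
For $x<1/3$ we have $z_d(1-x)\ge z_u(x)$ and $z_u(1-x)\le z_d(x)$. By Eq.~(\ref{hd}), the positive contribution at $1-x$ then exceeds the negative one at $x$. Hence $D>0$.

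For the upper bound we use $D\le D_0+D_1$, with
\begin{equation}
D_0=\int_0^1dx\,\frac\delta h=\frac3{2s}\ln\frac2{1+t}=\frac34-\frac3{2s}\ln\cosh\frac s2,\qquad
D_1=\int_{1/3}^1dx\,(e^{sx\xb}-1)\frac\delta h .
\end{equation}
The two entries of the minimum in Eq.~(\ref{D}) agree at $s=8/3$, so we split there.

Let $s\le8/3$ and $x>1/3$, and put $v=s\xb$. Then $(1-z_d)/\delta=(e^v-1)/(1-e^{-s(3x-1)})$, and Eqs.~(\ref{hd}) and (\ref{elem}) give
\begin{equation}
\frac32(3x-1)\frac h\delta\ge1+\sum_{k\ge1}\frac{v^k}{k!}\left[\frac{3\xb}{2(k+1)}+\frac34(3x-1)\right]\ge e^{xv}.
\end{equation}
The last step holds because the bracket is linear in $x$ and exceeds the convex function $x^k$ at both $x=1/3$ and $x=1$. On $[1/3,1]$, $\frac32(3x-1)dx$ is a probability measure in which $x\xb$ has mean $4/27$. Hence
\begin{equation}
D_1\le\int_{1/3}^1dx\,\tfrac32(3x-1)(1-e^{-sx\xb})\le1-e^{-4s/27}\le\frac{4s}{27+2s}.
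\end{equation}
From $\ln\cosh v\ge v^2/2-v^4/12$ we get $\frac34-D_0\ge\frac{3s}{16}(1-s^2/24)$. So $D\le3/4$ provided that $(27+2s)(1-s^2/24)\ge64/3$. The left side is concave, and equals $27$ at $s=0$ and $1843/81>64/3$ at $s=8/3$.

Let $s\ge8/3$. Equation~(\ref{hd}) and $\delta\le z_d$ give $\delta/h\le z_d/(1-\frac23z_d)$, so
\begin{equation}
D_1\le\int_0^1dx\,\frac{e^{-s\xb^2}-z_d}{1-\frac23z_d}\le\int_0^1dx\left[e^{-s\xb^2}-\frac{z_d}{3-2z_d}\right]\le\sqrt{\frac\pi{4s}}-\frac{\ln(3-2t)}{2s}.
\end{equation}
Since $(1+t)^3(3-2t)\ge3$ and $\ln(8/3)<1$, we obtain
\begin{equation}
\sqrt s\,D\le\frac{\sqrt\pi}{2}+\frac1{2\sqrt s}<1.2<\sqrt{3/2}.
\end{equation}
This completes the proof of Eqs.~(\ref{est1}) and (\ref{est2}).

\subsection{Bound on the charged pion energy}

\emph{Proof of the theorem.} Let $0\le\lambda\le\lambda_*$. Equation~(\ref{cond}) holds on this whole interval, because its left side decreases and its right side increases with $\lambda$.

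The form $F$ is negative on the $a_0$ axis. We show that it is positive definite on the three-dimensional subspace $a_0=\omega a/\sqrt3$, where the transverse axial electric field vanishes. It then has three positive eigenvalues and one negative eigenvalue, so $\det F\ne0$.

On this subspace put $\tilde\varphi=\varphi+2Ma/\sqrt3$. Equations~(\ref{F}) and (\ref{ibp}) give
\begin{equation}
F=\epsilon\varphi^2+P\tilde\varphi^2+\frac{3-2\lambda}{3}\kappa_Aa^2+(2\kappa_V+V)\rho^2-4\omega M\av\delta\rho\tilde\varphi+\frac{8\omega}{\sqrt3}C\rho a .
\label{Fres}
\end{equation}
Drop $\epsilon\varphi^2\ge0$ and complete the squares in $\tilde\varphi$ and $a$. The form is positive definite if
\begin{equation}
2\kappa_V+V>\frac{4\lambda M^2\av\delta^2}{P}+\frac{16\lambda C^2}{(3-2\lambda)\kappa_A}.
\label{schur}
\end{equation}
Stability and Eq.~(\ref{range}) give $\kappa_A\ge\kappa_V\ge\kappa_c\ge3L/2$. By Eq.~(\ref{est1}), the left side of Eq.~(\ref{schur}) exceeds $(3-\lambda^2)L$, and it suffices that
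\begin{equation}
(3-\lambda^2)(3-2\lambda)L^2\ge\tfrac83\lambda\left(M^2\av\delta^2+4C^2\right).
\label{suff}
\end{equation}
By Eq.~(\ref{est2}) the right side is at most $\lambda(4SL+6S^2)$, so Eq.~(\ref{suff}) follows from Eq.~(\ref{cond}). For $G_A=0$ the axial fields and the $C$ term are absent, and $F$ itself is positive definite. Finally $E_{th}^2>2eB/3$, which proves Eq.~(\ref{main}). $\square$

\emph{Sharpness.} No constant larger than $2/3$ is possible, since $E_+\le E_{th}$ and $E_{th}^2/eB\to2/3$ as $M^2/eB\to0$. Moreover, for any coupling functions with a stable vacuum and a bounded $M(eB)$,
\begin{equation}
\lim_{eB\to\infty}\frac{E_+^2}{eB}=\frac23 .
\label{asym}
\end{equation}
To see this, fix $\lambda<1$. From $\delta/h\le3z_d$ we get $D\le3/[(1-\lambda)s]$. In ordinary units this makes the first term on the right of Eq.~(\ref{suff}) of order $L^2M^2/eB$. It also gives $C\to0$ by dominated convergence, while $L$ stays bounded away from zero. So Eq.~(\ref{suff}) holds on all of $[0,\lambda]$ at large field.

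\emph{Stability cannot be dropped.} Take $m_0=0$ and $\kappa_A=\kappa_V=\kappa$, with any $G$ and $eB$, and prescribe any frequency with $0<\lambda\le1$. For large $\kappa$, $\det F\simeq-4\kappa^3P<0$.

At $\kappa=0$, use the variables $\theta=\varphi/(2M)$, $a'=a+\sqrt3\theta$, $a_0'=a_0+\omega\theta$ and $\rho$. By Eqs.~(\ref{F}) and (\ref{Fres}), $\theta$ occurs only in the anomaly term $-8\omega C\rho\theta$. The determinant is therefore $-16\lambda C^2$ times that of the $(a',a_0')$ block. This block is positive along $a_0'=\omega a'/\sqrt3$ and negative along $a'=0$, so its determinant is negative. Since $C>0$, we have $\det F>0$ at $\kappa=0$.

Hence some finite $G_V=G_A$ puts a pole at the prescribed frequency. By continuity this remains true for sufficiently small $m_0>0$. A fit of $G_V(eB)$ can thus reproduce any positive energy below the bound, but by the theorem every such fit has an unstable vacuum.

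\emph{Unregulated mixing loops.} The $\pi\rho$ and $\rho a_1$ loops are finite, and one may prefer to send $\Lambda\to\infty$ in them. Equation~(\ref{D}) then gives $M^2\av\delta^2\le3\pi/2$ and $C\le3/4$. The bound (\ref{main}) holds with the right side of Eq.~(\ref{cond}) replaced by $(4\pi+6)\lambda/L^2$.

\emph{A local $\pi\rho\gamma$ operator.} Reference~\cite{wang2} takes $G_A=0$ and adds an off-diagonal entry of modulus $|g|\,eB\,\omega$ to a kernel whose contact terms are $1/(2G)$ and $1/(2G_V)$. In Eq.~(\ref{Fres}) this replaces $M\av\delta$ by $M\av\delta\pm3\pi^2g$, and it leaves $\kappa_c$ unchanged. A pole requires Eq.~(\ref{suff}) to fail. In ordinary units, a pole at an energy $E$ with $\lambda=3E^2/(2eB)\le1$ in a stable vacuum therefore requires
\begin{equation}
|g|>\frac{L}{\sqrt{24}\,\pi^2E}\left[\sqrt{(3-\lambda^2)(3-2\lambda)}-2\sqrt{\lambda\sigma}\right].
\label{g}
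\end{equation}

\subsection{Chiral restoration and comparison with LQCD}
\label{sec:lqcd}

The constant $c$ becomes small when the quark mass is large. A large mass, however, cannot melt at a low temperature. Let $m_0>0$, and let $M_T>0$ solve the gap equation at temperature $T$ with the same $G(eB)$. Then
\begin{equation}
M^2\le M_T^2+\pi^2T^2 .
\label{thermal}
\end{equation}

To prove this, we first note that $\vartheta(v)\ge e^{-\pi^2v}$. For $v\ge1/(16\pi)$ this follows from the terms $n=0,-1$ of the Poisson resummed series $\vartheta=\sqrt{4\pi v}\sum_ne^{-\pi^2(2n+1)^2v}$. For smaller $v$ it follows from $\vartheta\ge1-2e^{-1/4v}\ge1-3v\ge e^{-\pi^2v}$. Hence $J_1(M_T,T)\ge J_1(M',0)$, where $M'^2=M_T^2+\pi^2T^2$. If $M>M'$, then $J_1(M_T,T)>J_1(M,0)$, and Eq.~(\ref{gap}) gives $M_T>M$. This is a contradiction.

We take $N=3$ and the cutoff $\Lambda=1094$ MeV of Ref.~\cite{mao}. For $m_\pi\simeq220$ MeV, LQCD gives $T_{pc}\simeq170$ MeV at zero field and lower values in a field~\cite{ding22}. In place of an inflection point we use a much weaker criterion of restoration: the quark mass should have dropped by at least $15\%$ at $T=170$ MeV. Equation~(\ref{thermal}) then gives $M<1.02$ GeV $<\Lambda$. A drop by one half gives $M<0.62$ GeV $<3\Lambda/5$.

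The charged pion mass of Ref.~\cite{ding20} falls below the point-particle curve, peaks near $eB\simeq0.6$ GeV$^2$, and then decreases up to the largest field $eB=3.345$ GeV$^2$. We use only the resulting envelope $E_+\le0.83$ GeV, which lies just above the point-particle value at $eB=0.63$ GeV$^2$. Table~\ref{tab} lists the bounds that follow from Eqs.~(\ref{LS}) and (\ref{cond}).

\begin{table}[h]
\caption{Bounds in a stable vacuum for $N=3$. The value of $\sigma$ is rounded up and that of $c$ is rounded down. The last column is a field above which the bound exceeds $0.83$ GeV.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$M/\Lambda$ at most & $\sigma$ at most & $c$ & $E_+$ at $eB=3.345$ GeV$^2$ exceeds & $eB$ (GeV$^2$)\\ \hline
$1/7$ & 0.327 & $2/3$ & 1.49 GeV & 1.04\\
$1/4$ & 0.471 & 0.58 & 1.39 GeV & 1.19\\
$1/3$ & 0.585 & 0.52 & 1.31 GeV & 1.33\\
$3/5$ & 0.960 & 0.36 & 1.09 GeV & 1.92\\
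$1$ & 1.472 & 0.23 & 0.87 GeV & 3.00\\
any & 3 & 0.08 & 0.51 GeV & 8.62
\end{tabular}
\end{ruledtabular}
\end{table}

At $eB=3.345$ GeV$^2$, stability and the $15\%$ criterion force $E_+>0.87$ GeV, which is above the whole LQCD curve. No values of $G$, $G_V$ and $G_A$ in the range (\ref{range}) avoid this. If the quark mass stays near its vacuum value of about $240$ MeV, the conflict starts by $eB=1.19$ GeV$^2$.

Equation~(\ref{g}) shows what an added local operator must supply. For $M\le\Lambda/4$, reaching $E_+\le0.83$ GeV at $eB=3.345$ GeV$^2$ needs $|g|>0.088$ GeV$^{-1}$. Reference~\cite{wang2}, with different model parameters, uses $g=0.091$ GeV$^{-1}$. Our result does not contradict that calculation. It shows that the mixing generated by the quark loop cannot replace the added operator.

The unconditional part of this comparison is the inequality for the model. The data above $1.22$ GeV$^2$ come from a single lattice spacing and lie at $eB>\Lambda^2$, where the model is sensitive to its regulator. We claim no exclusion from the continuum data~\cite{ding26} alone. At their largest field, the bound to be tested is $E_+>0.84$ GeV for $M\le\Lambda/4$.

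\section{summary}
\label{sec:s}

We have studied the lowest charged pion mode in a two-flavor NJL model with arbitrary field dependent scalar, vector and axial couplings. The absence of charged $\rho$ condensation limits the $\pi$--$\rho$--$a_1$ level repulsion and gives $E_+^2>c\,eB$ at every field. For a bounded quark mass, $E_+^2/eB$ tends to $2/3$ whatever the coupling functions are, so the energy cannot saturate. In the chiral limit every lower positive energy can be fitted, but only with an unstable vacuum.

Chiral restoration at the LQCD temperature keeps the quark mass below the cutoff. The bound then excludes the LQCD charged pion mass at strong field. The failure found for $G(eB)$ in Ref.~\cite{mao} is therefore not cured by vector and axial interactions, however their strengths depend on the field.

The proof applies to the mean field approximation with RPA mesons, equal $u$ and $d$ masses, the couplings (\ref{range}) and the stated regularization. It does not cover tensor or anisotropic interactions, unequal quark masses as in Ref.~\cite{coppola24}, or meson loops. A description of the data needs an ingredient outside these assumptions, such as a local operator satisfying Eq.~(\ref{g}) or the two-meson states of Ref.~\cite{kojo}.

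\begin{thebibliography}{99}
\bibitem{bali} G. S. Bali {\it et al.}, JHEP {\bf 02}, 044 (2012), arXiv:1111.4956.
\bibitem{ding22} H.-T. Ding, S.-T. Li, J.-H. Liu and X.-D. Wang, Phys. Rev. D {\bf 105}, 034514 (2022).
\bibitem{ding20} H.-T. Ding, S.-T. Li, A. Tomiya, X.-D. Wang and Y. Zhang, Phys. Rev. D {\bf 104}, 014505 (2021), arXiv:2008.00493.
\bibitem{ding26} H.-T. Ding and D. Zhang, Phys. Rev. D {\bf 113}, 094503 (2026), arXiv:2601.18354; arXiv:2611.14080.
\bibitem{klevansky} S. P. Klevansky, Rev. Mod. Phys. {\bf 64}, 649 (1992).
\bibitem{geb} R. L. S. Farias {\it et al.}, arXiv:1404.3931; M. Ferreira {\it et al.}, arXiv:1404.5577; G. Endr\H{o}di and G. Mark\'o, arXiv:1905.02103.
\bibitem{mao} S. Mao, arXiv:2406.13531.
\bibitem{carlomagno} J. P. Carlomagno {\it et al.}, arXiv:2209.10679.
\bibitem{coppola24} M. Coppola, D. G\'omez Dumm, S. Noguera and N. N. Scoccola, arXiv:2312.16675.
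\bibitem{wang1} Z. Wang, arXiv:2602.15410.
\bibitem{wang2} Z. Wang, arXiv:2605.06271.
\bibitem{kojo} T. Kojo, arXiv:2606.14017.
\bibitem{taya} H. Taya, Phys. Rev. D {\bf 92}, 014038 (2015).
\bibitem{chernodub} M. N. Chernodub, Phys. Rev. D {\bf 82}, 085011 (2010); Phys. Rev. Lett. {\bf 106}, 142003 (2011).
\bibitem{norho} Y. Hidaka and A. Yamamoto, Phys. Rev. D {\bf 87}, 094502 (2013); G. S. Bali, B. B. Brandt, G. Endr\H{o}di and B. Gl\"a\ss le, Phys. Rev. D {\bf 97}, 034505 (2018).
\bibitem{bernard} V. Bernard {\it et al.}, arXiv:hep-ph/9506309.
\bibitem{coppola18} M. Coppola, D. G\'omez Dumm and N. N. Scoccola, arXiv:1802.08041.
\end{thebibliography}

\end{document}
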